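\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{againmain}{Theorem~\ref{thm:main}}
\newtheorem*{againcluster}{Theorem~\ref{thm:cluster}}
\newtheorem*{againarray}{Theorem~\ref{thm:array}}

\DeclareMathOperator{\tw}{tw}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcounter{claimno}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claimno}%
  \noindent(\theclaimno) \emph{#1}\par\medskip}

\title[Basic obstructions in $\cH$-free graphs: a short proof]
{Basic obstructions in $\cH$-free graphs for finite $\cH$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of graphs is \emph{clean} if each of its members of large treewidth
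has a large complete graph, complete bipartite graph, subdivided wall or line
graph of a subdivided wall as an induced subgraph. The \emph{arrays} of
Pohoata and Davies show that some classes are not clean. Alecu, Chudnovsky,
Hajebi and Spirkl proved that a class defined by finitely many forbidden
induced subgraphs is clean exactly when it does not contain arrays with
arbitrarily many rows.

We give a short proof of their theorem. Its main step is that a graph of
large treewidth with none of the four obstructions above has many vertices
and many disjoint induced paths such that each of the vertices has a neighbor
in each of the paths. Ramsey's theorem then finds in the graph all the small
induced subgraphs of an array.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs are finite and simple. We write $\N=\{1,2,\ldots\}$ and
$[n]=\{1,\ldots,n\}$. A graph $G$ \emph{contains} a graph $H$ if it has an
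induced subgraph isomorphic to $H$, and $G$ is \emph{$\cH$-free} if it
contains no member of the set $\cH$. Subgraphs and paths are not assumed to be
induced unless we say so. Two disjoint sets of vertices are
\emph{anticomplete} if no edge joins them. For minors, tree decompositions and
the treewidth $\tw(G)$, see \cite{diestel}.

In terms of minors, large treewidth is explained by the grid theorem:

\begin{theorem}[Robertson and Seymour \cite{GMV}]\label{thm:grid}
For every planar graph $P$, the graphs with no minor isomorphic to $P$ have
bounded treewidth.
\end{theorem}

In terms of induced subgraphs, there are four obvious causes of large
treewidth. Let $W_{t\times t}$ be the $t$-by-$t$ wall, or hexagonal grid. The
\emph{$t$-basic obstructions} are $K_{t+1}$, $K_{t,t}$, the subdivisions of
$W_{t\times t}$, and the line graphs of these subdivisions; their treewidth
tends to infinity with $t$. A graph containing none of them is
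\emph{$t$-clean}. A class is \emph{clean} if, for each $t\in\N$, its $t$-clean
members have bounded treewidth.

Pohoata \cite{pohoata} and Davies \cite{davies} found a simple class that is
not clean. An \emph{$n$-array} is a graph whose vertex set is partitioned into
a stable set $\{x_1,\ldots,x_n\}$ and $n$ pairwise anticomplete induced paths
$L_1,\ldots,L_n$, its \emph{rows}, such that
\begin{itemize}
\item $x_j$ has a neighbor in $L_i$ for all $i,j\in[n]$; and
\item along each $L_i$, the neighbors of $x_j$ strictly precede those of
$x_{j'}$ whenever $j<j'$.
\end{itemize}
Arrays are not the only examples; the layered wheels of \cite{wheels} are
another. When finitely many induced subgraphs are forbidden, however, arrays
are the only examples that need to be checked:

\begin{theorem}[Alecu, Chudnovsky, Hajebi and Spirkl \cite{XIII}]
\label{thm:main}
For a finite set $\cH$ of graphs, the $\cH$-free graphs form a clean class if
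and only if an $\cH$-free $n$-array exists for only finitely many $n\in\N$.
\end{theorem}

The case $|\cH|=1$ was settled earlier in \cite{VII}, and the finite sets
$\cH$ for which $\cH$-free graphs have bounded treewidth were determined by
Lozin and Razgon \cite{LR}. Our purpose is to give a short proof of
Theorem~\ref{thm:main}.

\subsection{Clusters}

An \emph{$s$-cluster} in a graph $G$ is a pair $(S,\cL)$, where $S$ is a set
of $s$ vertices, $\cL$ is a set of $s$ pairwise disjoint induced paths of
$G\setminus S$, and each vertex of $S$ has a neighbor in each path of $\cL$.
(This is an ``$(s,s)$-cluster'' in the language of \cite{XIII}.) Edges inside
$S$ and edges between different paths are allowed. The hard implication of
Theorem~\ref{thm:main} follows from two statements, neither of which mentions
$\cH$.

\begin{theorem}\label{thm:cluster}
For all $s,t\in\N$, there exists $\tau=\tau(s,t)\in\N$ such that every
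$t$-clean graph of treewidth at least $\tau$ has an $s$-cluster.
\end{theorem}

\begin{theorem}\label{thm:array}
For all $h,r\in\N$, there exists $s=s(h,r)\in\N$ for which the following
holds. If a graph $G$ has an $s$-cluster and no $K_{r,r}$ subgraph, then for
every $n\in\N$ there is an $n$-array $A$ such that $G$ contains every induced
subgraph of $A$ with at most $h$ vertices.
\end{theorem}

To connect the two hypotheses, let $r(t)$ be such that every graph on $r(t)$
vertices has a clique of size $t+1$ or a stable set of size $t$. Applying this
to both sides of a complete bipartite subgraph shows that
\emph{a $t$-clean graph has no $K_{r(t),r(t)}$ subgraph}.

The saving comes from Theorem~\ref{thm:cluster}, which to our knowledge is
new. In \cite[Theorem 5.1]{XIII}, a cluster is only one of two outcomes. That
dichotomy rests on the strong block theorem of \cite{VII} and a Ramsey theorem
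for subdivided complete graphs. The other outcome then takes a second use of
strong blocks, a theorem of Dvo\v{r}\'ak on short subdivisions, and a delicate
rerouting argument. It produces walks instead of induced paths, so that one
must also prove the equivalence of ``tasselled'' and ``hassled'' families.
None of these steps is needed here.

We use no result of \cite{XIII}. Besides Theorem~\ref{thm:grid} and textbook
facts (Ramsey's theorem, Menger's theorem and balanced separations), we quote
two results: the degeneracy bound of K\"uhn and Osthus \cite{KO}, and
Korhonen's theorem on graphs of bounded degree \cite{korhonen}. The original
proof depends on both, through Dvo\v{r}\'ak's theorem and the strong block
theorem respectively.

Several ideas below are borrowed. Lowering degrees by contracting, passing to
a subcubic subgraph and uncontracting is due to Korhonen \cite{korhonen}, and
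doing this one star forest at a time is due to Bonnet, Hodor, Korhonen and
Masa\v{r}\'ik \cite{BHKM}. Closest to our argument is the work of Chudnovsky,
Codsi, Fischer and Lokshtanov \cite{CCFL} on subpolynomial treewidth. They use
the same method to reduce to graphs whose separators consist of few stars,
repeatedly delete the centers to get separators with disjoint dominating sets
(see also \cite{TIV}), and exploit that a path crossing these separators has
many neighbors among the centers. What we add is to make all the separators
split one pair of highly linked sets, so that Menger's theorem gives a
cluster. Finally, the proof of Theorem~\ref{thm:array} condenses ideas from
\cite{XIII}: recording neighborhoods in a path as binary strings, repeating
one string to build an array, and assembling a graph from anticomplete pieces.

\subsection{Outline}

In Section~\ref{sec:stars}, we show that in a graph with no cluster, the
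degrees in any one star forest can be lowered to three while the treewidth
stays large. Iterating this gives Theorem~\ref{thm:cluster} in
Section~\ref{sec:obtain}. Theorem~\ref{thm:array} is proved in
Section~\ref{sec:deal}, and Theorem~\ref{thm:main} in Section~\ref{sec:end}.

\section{A lemma about star forests}\label{sec:stars}

A \emph{star forest} is a forest in which each component has a vertex adjacent
to all its other vertices. We fix one such vertex in each component and call
it the \emph{center}. Components with one vertex are allowed, so induced
subgraphs of star forests are star forests.

A \emph{separation} of a graph $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ such
that $X\setminus Y$ and $Y\setminus X$ are anticomplete. Thus every path from
$X$ to $Y$ meets $X\cap Y$. We need a standard fact.

\begin{lemma}[See {\cite[Lemma 7.20]{book}}]\label{lem:balanced}
Let $G$ be a graph with $\tw(G)<w$ whose vertices have non-negative weights.
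Then $G$ has a separation $(X,Y)$ with $|X\cap Y|\le w$ such that each of
$X\setminus Y$ and $Y\setminus X$ carries at most two thirds of the total
weight.
\end{lemma}

By Theorem~\ref{thm:grid}, for each $k\in\N$ there exists $g(k)\in\N$ such that
every graph of treewidth at least $g(k)$ has
\begin{itemize}
\item the $k$-by-$k$ square grid as a minor; and
\item a subgraph of maximum degree at most three and treewidth at least $k$.
\end{itemize}
(For the second item, recall that a graph with a wall as a minor has a
subdivision of that wall as a subgraph.) The next lemma is the heart of the
proof.

\begin{lemma}\label{lem:stars}
For all $k,s\in\N$, there exists $f=f(k,s)\in\N$ for which the following
holds. Let $G$ be a graph with $\tw(G)\ge f$ and with no $s$-cluster, and let
$F$ be a spanning subgraph of $G$ that is a star forest. Then there exists
$U\subseteq V(G)$ such that $\tw(G[U])\ge k$ and $F[U]$ has maximum degree at
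most three.
\end{lemma}

\begin{proof}
Let
\[
w=g(k),\qquad m=sw^s+sw,\qquad f=g(3^sm).
\]
Suppose that there is no such set $U$. For $Z\subseteq V(G)$, let $G_Z$ be
obtained from $G\setminus Z$ by contracting each component of $F\setminus Z$
to a single vertex.

\sta{\label{st:small}$\tw(G_Z)<w$ for every $Z\subseteq V(G)$.}

Otherwise, $G_Z$ has a subgraph $J$ of maximum degree at most three with
$\tw(J)\ge k$. For each edge of $J$, choose an edge of $G$ between the two
corresponding components of $F\setminus Z$. Let $U$ consist of the ends of the
chosen edges and the centers of all components of $F\setminus Z$. Then $U$
avoids $Z$, and meets each component of $F\setminus Z$ in its center and at
most three other vertices. So $F[U]$ has maximum degree at most three. These
intersections are connected, so $J$ is a minor of $G[U]$ and $\tw(G[U])\ge k$,
a contradiction. This proves \eqref{st:small}.

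\sta{\label{st:split}For all $A,B,Z\subseteq V(G)$, there exist
$A'\subseteq A$, $B'\subseteq B$ and $D\subseteq V(G)\setminus Z$ with
$|A'|\ge|A|/3$, $|B'|\ge|B|/3$ and $|D|\le w$, such that every path from $A'$
to $B'$ that avoids $Z\cup D$ includes a neighbor of some vertex of $D$.}

Weight each vertex of $G_Z$ by the number of vertices of $A$ in the
corresponding component of $F\setminus Z$. By \eqref{st:small}, we may apply
Lemma~\ref{lem:balanced} to $G_Z$. Undo the contractions and add $Z$ to both
sides. This gives a separation $(X,Y)$ of $G$ such that
$|A\cap X|,|A\cap Y|\ge|A|/3$, and $(X\cap Y)\setminus Z$ is the union of at
most $w$ components of $F\setminus Z$. Let $D$ be the set of centers of these
components. By symmetry, we may assume that $|B\cap Y|\ge|B|/2$. Let
$A'=A\cap X$ and $B'=B\cap Y$. Every path from $A'$ to $B'$ meets $X\cap Y$,
and every vertex of $X\cap Y$ outside $Z\cup D$ has a neighbor in $D$. This
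proves \eqref{st:split}.

\medskip

Take a minor model in $G$ of the $3^sm$-by-$3^sm$ square grid. Let $A_0=B_0$
consist of one vertex from each of the $3^sm$ branch sets on the diagonal. For
$i=1,\ldots,s$ in turn, apply \eqref{st:split} with $A=A_{i-1}$, $B=B_{i-1}$
and $Z=D_1\cup\cdots\cup D_{i-1}$, and call the resulting sets $A_i$, $B_i$
and $D_i$. Then $D_1,\ldots,D_s$ are pairwise disjoint, and
$|A_s|,|B_s|\ge m$.

A set of fewer than $m$ vertices misses some row of the model that meets
$A_s$, and some column that meets $B_s$. The union of a row and a column is
connected. Hence, by Menger's theorem, there are $m$ pairwise disjoint paths
from $A_s$ to $B_s$ (one-vertex paths are allowed). After taking shortcuts, we
may assume that each of them is induced.

At least $m-sw=sw^s$ of these paths avoid $D_1\cup\cdots\cup D_s$. Let $L$ be
one that does. For every $i\in[s]$, the path $L$ runs from $A_i$ to $B_i$, and
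so some $x_i\in D_i$ has a neighbor in $L$. There are at most $w^s$
possibilities for the tuple $(x_1,\ldots,x_s)$, so some $s$ of the paths
receive the same tuple. The vertices $x_1,\ldots,x_s$ are distinct, and with
these $s$ paths they form an $s$-cluster in $G$. This contradiction proves
Lemma~\ref{lem:stars}.
\end{proof}

\section{Obtaining a cluster}\label{sec:obtain}

Here are the two results mentioned in the introduction.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For every graph $W$ and every $r\in\N$, there exists $d\in\N$ such that every
graph of average degree at least $d$ has a $K_{r,r}$ subgraph or an induced
subgraph that is a subdivision of $W$.
\end{theorem}

\begin{theorem}[Korhonen {\cite[Corollary 1]{korhonen}}]\label{thm:korhonen}
For all $\Delta,t\in\N$, there exists $\kappa=\kappa(\Delta,t)\in\N$ such that
every $t$-clean graph of maximum degree at most $\Delta$ has treewidth less
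than $\kappa$.
\end{theorem}

The first splits a $t$-clean graph into boundedly many star forests. The
second applies once Lemma~\ref{lem:stars} has been used on each of them.

\begin{againcluster}
For all $s,t\in\N$, there exists $\tau=\tau(s,t)\in\N$ such that every
$t$-clean graph of treewidth at least $\tau$ has an $s$-cluster.
\end{againcluster}

\begin{proof}
Let $d$ be given by Theorem~\ref{thm:KO} for $W_{t\times t}$ and $r(t)$. With
$\kappa$ from Theorem~\ref{thm:korhonen} and $f$ from Lemma~\ref{lem:stars},
define
\[
k_{2d}=\kappa(6d,t),\qquad k_{i-1}=f(k_i,s)\ \text{ for } i=2d,\ldots,1,
\qquad \tau=k_0 .
\]
Suppose that $G$ is a $t$-clean graph with $\tw(G)\ge\tau$ and with no
$s$-cluster.

\sta{\label{st:forests}$G$ is the union of $2d$ spanning star forests
$F_1,\ldots,F_{2d}$.}

By the choice of $d$, every non-null induced subgraph of $G$ has a vertex of
degree less than $d$. So we can order $V(G)$ such that each vertex has fewer
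than $d$ earlier neighbors. Give the edges from each vertex to its earlier
neighbors distinct colors from $[d]$. Each color class is a forest. Root its
components, and split its edges according to the parity of the depth of the
end nearer the root; both parts are star forests. This proves
\eqref{st:forests}.

\medskip

Let $U_0=V(G)$. No induced subgraph of $G$ has an $s$-cluster. So for
$i=1,\ldots,2d$ in turn, Lemma~\ref{lem:stars} applied to $G[U_{i-1}]$ and
$F_i[U_{i-1}]$ gives $U_i\subseteq U_{i-1}$ such that $\tw(G[U_i])\ge k_i$ and
$F_i[U_i]$ has maximum degree at most three. Now $G[U_{2d}]$ is $t$-clean, has
maximum degree at most $6d$ by \eqref{st:forests}, and has treewidth at least
$\kappa(6d,t)$. This contradicts Theorem~\ref{thm:korhonen}.
\end{proof}

\section{Dealing with a cluster}\label{sec:deal}

We need a well-known consequence of Ramsey's theorem (see
\cite[Lemma 2]{LR}), whose proof we recall.

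\begin{lemma}\label{lem:anti}
For all $a,h,r\in\N$, there exists $\nu=\nu(a,h,r)\in\N$ such that in a graph
with no $K_{r,r}$ subgraph, among any $\nu$ pairwise disjoint sets of at most
$a$ vertices each, some $h$ are pairwise anticomplete.
\end{lemma}

\begin{proof}
Order the sets, and number the vertices within each set. If $X$ precedes $X'$,
color the pair $\{X,X'\}$ with $0$ if the two sets are anticomplete, and
otherwise with some $(i,j)\in[a]^2$ such that the $i$th vertex of $X$ is
adjacent to the $j$th vertex of $X'$. For large $\nu$, there are
$\max\{h,2r\}$ sets among which all pairs have the same color. If this color
were $(i,j)$, then the $i$th vertices of the first $r$ sets and the $j$th
vertices of the next $r$ would give a $K_{r,r}$ subgraph. So the color is $0$.
\end{proof}

Let $L$ be a path with vertices $v_1,\ldots,v_\ell$ in order, and let $x$ be a
vertex outside $L$. The \emph{string of $x$ on $L$} is the binary string of
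length $\ell$ whose $i$th letter is $1$ exactly when $x$ is adjacent to $v_i$.
Substrings always consist of consecutive letters.

\begin{againarray}
For all $h,r\in\N$, there exists $s=s(h,r)\in\N$ for which the following
holds. If a graph $G$ has an $s$-cluster and no $K_{r,r}$ subgraph, then for
every $n\in\N$ there is an $n$-array $A$ such that $G$ contains every induced
subgraph of $A$ with at most $h$ vertices.
\end{againarray}

\begin{proof}
With $\nu$ from Lemma~\ref{lem:anti}, let
\[
a=h2^h,\qquad p=\nu(a,h,r),\qquad q=\nu(ah+1,h,r),\qquad m=\max\{pq,r\}.
\]
The \emph{type} of a binary string consists of its prefix of length $h$, its
suffix of length $h$, and the set of its substrings of length $h$. (If the
string has fewer than $h$ letters, we take the whole string as both prefix and
suffix.) The number of types depends only on $h$. By the bipartite Ramsey
theorem \cite{GRS}, we may choose $s$ such that every coloring of the edges of
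$K_{s,s}$ by types has a monochromatic $K_{m,m}$.

Fix a direction for each path of an $s$-cluster in $G$. By the choice of $s$,
this cluster includes an $m$-cluster $(S,\cL)$ such that the string of $x$ on
$L$ has the same type for all $x\in S$ and $L\in\cL$. Let $\sigma$ be one of
these strings. Note that $\sigma$ has a letter $1$.

\sta{\label{st:zeros}$\sigma$ begins with $h$ zeros and ends with $h$ zeros.}

If the $i$th letter of the common prefix is $1$, then every vertex of $S$ is
adjacent to the $i$th vertex of every path in $\cL$, which is impossible since
$m\ge r$. So the prefix consists of zeros. In particular it is not all of
$\sigma$, and so it has length $h$. The same argument applies to the suffix.
This proves \eqref{st:zeros}.

\medskip

We build the array from $\sigma$. For all $i,j\in[n]$, take a new path
$P_{i,j}$ with one vertex for each letter of $\sigma$. Join the last vertex of
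$P_{i,j}$ to the first vertex of $P_{i,j+1}$ whenever $j<n$. For each
$j\in[n]$, add a vertex $x_j$ whose string on each of
$P_{1,j},\ldots,P_{n,j}$ is $\sigma$, and which has no other neighbors. The
result is an $n$-array $A$. Let $H$ be an induced subgraph of $A$ with at most
$h$ vertices.

\sta{\label{st:components}Let $x\in S$, and let $\cL'\subseteq\cL$ with
$|\cL'|=p$. Then there is a set $T$ of at most $ah+1$ vertices, each equal to
$x$ or on a path of $\cL'$, such that $G[T]$ contains each component of $H$.}

For each $L\in\cL'$ and each substring $\rho$ of $\sigma$ of length $h$, choose
a subpath of $L$ on which the string of $x$ is $\rho$. This is possible because
the types agree. Let $X_L$ be the union of the vertex sets of the subpaths
chosen in $L$; so $|X_L|\le a$. By the choice of $p$, some $h$ of these sets,
say $X_1,\ldots,X_h$, are pairwise anticomplete. Let
$T=\{x\}\cup X_1\cup\cdots\cup X_h$.

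Let $K$ be a component of $H$. If $K$ includes none of $x_1,\ldots,x_n$, then
$K$ is a path on at most $h$ vertices, and $G[X_1]$ contains it. So assume
that $x_j\in V(K)$. By \eqref{st:zeros}, a path of $A$ that starts at $x_j$ and
leaves $\{x_j\}\cup V(P_{1,j})\cup\cdots\cup V(P_{n,j})$ includes the first $h$
or the last $h$ vertices of some $P_{i,j}$, and so has more than $h$ vertices.
Therefore $K$ lies within this set. The components $Q_1,\ldots,Q_b$ of
$K\setminus\{x_j\}$ are thus subpaths of $P_{1,j},\ldots,P_{n,j}$, each with
fewer than $h$ vertices, and $b<h$. For each $c\in[b]$, the string of $x_j$ on
$Q_c$ extends to a substring of $\sigma$ of length $h$. Hence it is also the
string of $x$ on some induced path $Q'_c$ of $G[X_c]$. The paths
$Q'_1,\ldots,Q'_b$ are pairwise anticomplete, so together with $x$ they induce
a copy of $K$. This proves \eqref{st:components}.

\medskip

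Since $m\ge pq$, we can apply \eqref{st:components} $q$ times, with distinct
vertices $x$ and pairwise disjoint sets $\cL'$. The $q$ resulting sets $T$ are
pairwise disjoint, so by the choice of $q$, some $h$ of them are pairwise
anticomplete. As $H$ has at most $h$ components, we can take a copy of each
component in a different one of these sets. Hence $G$ contains $H$.
\end{proof}

\section{Assembling the proof}\label{sec:end}

For the easy implication of Theorem~\ref{thm:main}, we need the fact that
arrays do not form a clean class. We include a proof, with no attempt to
optimize the constant.

\begin{lemma}[Pohoata \cite{pohoata}, Davies \cite{davies}]\label{lem:arrays}
There exists $t_0\in\N$ such that for every $n\in\N$, all $n$-arrays are
$t_0$-clean and have treewidth at least $n$.
\end{lemma}

\begin{proof}
Let $A$ be an $n$-array. Contracting its rows gives $K_{n,n}$, so
$\tw(A)\ge n$. The vertices of degree more than three form a stable set, so
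$A$ contains neither $K_5$ nor $K_{4,4}$. Subdivided walls and their line
graphs have maximum degree at most four. It therefore suffices to show that
every induced subgraph $J$ of $A$ with maximum degree at most four has
treewidth at most $11$.

Let $y_1,\ldots,y_k$ be those of $x_1,\ldots,x_n$ that belong to $J$, in
order. Let $C_i$ consist of $y_i$ and its neighbors in $J$, let
$C_0=C_{k+1}=\emptyset$, and let $C=C_1\cup\cdots\cup C_k$. The sets $C_i$ are
pairwise disjoint, with at most five vertices each. If a subpath of a row lies
in $J$ and meets $C_i$ and $C_j$, where $i<j$, then it meets all of
$C_i,\ldots,C_j$. Consequently, the bags $C_i\cup C_{i+1}$ $(0\le i\le k)$
form a path decomposition of $J[C]$, and each component $P$ of $J\setminus C$
is a path whose neighbors in $C$ all lie in a single bag $B$. For each such
$P$, take a path decomposition of $P$ with bags of size at most two, add $B$
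to all its bags, and attach it to $B$. This gives a tree decomposition of $J$
with bags of size at most $12$.
\end{proof}

\begin{againmain}
For a finite set $\cH$ of graphs, the $\cH$-free graphs form a clean class if
and only if an $\cH$-free $n$-array exists for only finitely many $n\in\N$.
\end{againmain}

\begin{proof}
If there are $\cH$-free $n$-arrays for infinitely many $n$, then by
Lemma~\ref{lem:arrays} there are $t_0$-clean $\cH$-free graphs of arbitrarily
large treewidth, and the class is not clean.

For the converse, choose $n\in\N$ such that no $n$-array is $\cH$-free, and
choose $h\in\N$ such that every graph in $\cH$ has at most $h$ vertices. Given
$t\in\N$, let $s=s(h,r(t))$ be as in Theorem~\ref{thm:array}, and let
$\tau=\tau(s,t)$ be as in Theorem~\ref{thm:cluster}. Let $G$ be a $t$-clean
graph with $\tw(G)\ge\tau$. Then $G$ has an $s$-cluster and no
$K_{r(t),r(t)}$ subgraph. So there is an $n$-array $A$ such that $G$ contains
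every induced subgraph of $A$ with at most $h$ vertices. By the choice of $n$,
the array $A$ contains a member of $\cH$, and therefore so does $G$. Thus
every $t$-clean $\cH$-free graph has treewidth less than $\tau$.
\end{proof}

\end{document}
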